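\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\Dini}{\mathrm{Dini}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

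\begin{document}
\title[Conormal and oblique derivative problems]
{A short proof of boundary regularity for conormal and oblique derivative problems with Dini mean oscillation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For elliptic equations with coefficients of Dini mean oscillation, Dong, Lee, and Kim proved that weak solutions of the conormal problem are $C^1$ up to the boundary, and that strong solutions of the oblique derivative problem are $C^2$ up to the boundary.
We give a short, self-contained proof of both theorems, based on energy estimates.
A telescoping sum replaces the weak type-$(1,1)$ estimates and the Campanato iteration, and one integration by parts turns the oblique derivative problem into a system in divergence form.
The proof needs only a $C^{1,\Dini}$ boundary, so it also gives the later improvement of the second theorem by Dong and Li.
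\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $\Omega\subset\bR^n$, $n\ge2$, is a bounded domain with outward unit normal $\vec\nu$, and repeated indices are summed.
We study the two operators
\[
Lu=D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu,\qquad
\mathcal Lu=a^{ij}D_{ij}u+b^iD_iu+cu .
\]
The matrix $\mathbf A=(a^{ij})$ need not be symmetric. It is bounded, and for some $\lambda>0$,
\begin{equation}\label{ellipticity}
a^{ij}(x)\xi^i\xi^j\ge\lambda\abs{\xi}^2,\qquad x\in\Omega,\ \xi\in\bR^n .
\end{equation}
A function $f$ has \emph{Dini mean oscillation} (is DMO) in a bounded open set $E$ if
\[
\int_0^1\frac{\omega_f(r)}{r}\,dr<\infty,\qquad\text{where}\quad
\omega_f(r):=\sup_{x\in\overline E}\,\fint_{E\cap B(x,r)}\abs{f-(f)_{E\cap B(x,r)}}
\]
and $(f)_D$ is the average of $f$ over $D$.
It is \emph{Dini continuous} if its modulus of continuity satisfies the same integral condition.
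Dini continuous functions are DMO.
The class $C^{1,\Dini}$ consists of the $C^1$ functions with Dini continuous derivatives.

With $\vec a=(a^i)$ and $\vec b=(b^i)$, the conormal derivative problem is
\begin{equation}\label{conormal}
Lu=\dv\vec g+f\ \text{ in }\Omega,\qquad
(\mathbf A\nabla u+\vec au)\cdot\vec\nu+a^0u=\vec g\cdot\vec\nu+g^0\ \text{ on }\partial\Omega,
\end{equation}
and the oblique derivative problem is
\begin{equation}\label{oblique}
\mathcal Lu=f\ \text{ in }\Omega,\qquad
\beta^0u+\vec\beta\cdot\nabla u=g\ \text{ on }\partial\Omega .
\end{equation}

Interior $C^1$ and $C^2$ regularity for DMO coefficients is due to Dong and Kim \cite{DK17}, and the Dirichlet problem was treated by Dong, Escauriaza, and Kim \cite{DEK}.
Dong, Lee, and Kim \cite{DLK} then proved regularity up to the boundary for \eqref{conormal} and \eqref{oblique}.
For \eqref{oblique} they imposed a double Dini condition on the boundary and the boundary data, which Dong and Li \cite{DL} later relaxed to the Dini condition.
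These proofs face a common obstacle.
The hypothesis controls the error made by freezing the coefficients in $L^1$, where the Calder\'on--Zygmund estimate fails.
They overcome it with weak type-$(1,1)$ estimates and a Campanato iteration in $L^p$, $p<1$, carried out separately for each kind of problem.
In addition, the treatment of \eqref{oblique} uses a regularized distance, together with the constructions of Safonov \cite{Safonov} in \cite{DLK}, or with the $W^{2,p}$ theory of the oblique derivative problem in \cite{DL}.

The present proof uses none of these tools. It rests on two observations.

First, we solve all the frozen problems in one and the same half-space, and subtract the approximations that belong to two consecutive balls.
The rough parts of the two errors cancel in the smaller ball.
The rough part that survives is supported away from the center of that ball, so an $L^1$ bound for it is enough.
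Summing differences of constant coefficient approximations is a familiar scheme; see Caffarelli \cite{Caffarelli} and Wang \cite{Wang}.
The versions closest to ours are those of Li \cite{Li} and Nguyen \cite{Nguyen}, which are interior results and measure the oscillation in $L^2$.
Our $L^1$ bound, Lemma~\ref{lem-far}, is a simpler form of the duality step in \cite[Lemma~2.2]{DK17} and \cite[Lemma~2.12]{DLK}.

Second, in \eqref{oblique} we take $u$, $n-1$ of its derivatives, and $\beta^0u+\vec\beta\cdot\nabla u-g$ as unknowns \emph{before} flattening the boundary.
The boundary is then differentiated only once.
The new unknowns solve a system in divergence form, and the proposition that settles \eqref{conormal} applies to it.
Oblique derivative problems have been transformed into conormal ones before, for instance by Str\"ohmer \cite{Strohmer}, and systems for $(u,\nabla u)$ are used in the numerical analysis of nondivergence equations \cite{LM}.
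The integration by parts we need is the flat case of the identity behind the Miranda--Talenti inequality; see \cite[Section~3.1]{Grisvard}.

Here are the precise statements. The first is \cite[Theorem~1.7]{DLK}.

\begin{condition}\label{cond-d}
The functions $\mathbf A$, $\vec a$, $\vec g$ are DMO in $\Omega$, the functions $a^0$, $g^0$ are Dini continuous on $\partial\Omega$, and $\vec b,c,f\in L^q(\Omega)$ for some $q>n$.
\end{condition}

\begin{theorem}\label{thm-conormal}
Assume \eqref{ellipticity} and Condition~\ref{cond-d}, and let $\partial\Omega$ be $C^{1,\Dini}$.
Then every weak solution $u\in W^{1,2}(\Omega)$ of \eqref{conormal} belongs to $C^1(\overline\Omega)$.
\end{theorem}

The second is \cite[Theorem~1.3]{DL}.
It contains \cite[Theorem~1.10]{DLK}, because the double Dini condition implies the Dini condition.

\begin{condition}\label{cond-nd}
The functions $\mathbf A$, $\vec b$, $c$, $f$ are DMO in $\Omega$, the functions $\beta^0$, $\vec\beta$, $g$ belong to $C^{1,\Dini}(\overline\Omega)$, and $\vec\beta$ is oblique, that is, $\vec\beta\cdot\vec\nu\ne0$ everywhere on $\partial\Omega$.
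\end{condition}

\begin{theorem}\label{thm-oblique}
Assume \eqref{ellipticity} and Condition~\ref{cond-nd}, and let $\partial\Omega$ be $C^{1,\Dini}$.
Then every strong solution $u\in W^{2,2}(\Omega)$ of \eqref{oblique} belongs to $C^2(\overline\Omega)$.
\end{theorem}

\begin{remark}
The proofs give slightly more.
The first derivatives of $\beta^0$, $\vec\beta$, $g$, and of the boundary charts \eqref{chart}, need only be DMO instead of Dini continuous.
\end{remark}

Section~\ref{sec-prelim} contains the notation and three elementary lemmas.
In Section~\ref{sec-conormal} we prove a local result for systems, which gives Theorem~\ref{thm-conormal}.
In Section~\ref{sec-oblique} we deduce Theorem~\ref{thm-oblique} from the same result.
We take for granted only the basic theory of Sobolev spaces, the theorems of Lax--Milgram and Arzel\`a--Ascoli, and the fundamental solution of the Laplacian.

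\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and definitions}

Let $H=\{x=(x',x^n):x^n>0\}$.
For a ball $B=B(x,r)$ with $x\in\overline H$ we put $B^+=B^+(x,r)=B\cap H$.
Outside Lemma~\ref{lem-dmo}, \emph{all balls are centered in $\overline H$}, and they may or may not meet $\partial H$.
We write $\norm{\cdot}_p$ for the norm of $L^p(H)$, and $\norm{\cdot}_{m;x,r}$ for the norm of $W^{m,2}(B^+(x,r))$.
Since $B^+(x,r)$ is convex and contains a ball of radius $r/2$, the Sobolev inequality
\begin{equation}\label{sobolev}
\norm{v}_{C^1(\overline{B^+(x,r)})}\le C(n,r)\norm{v}_{n+1;x,r}
\end{equation}
holds uniformly in $x$.

The boundary $\partial\Omega$ is $C^{1,\Dini}$ if each of its points can be moved to the origin by a rigid motion so that, near the origin, $\Omega=\{x^n>\gamma(x')\}$ with $\gamma\in C^{1,\Dini}$, $\gamma(0)=0$, and $D\gamma(0)=0$.
The chart
\begin{equation}\label{chart}
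\Phi(y)=(y',y^n+\gamma(y'))
\end{equation}
is then a $C^1$ diffeomorphism that takes $H$ to $\Omega$ near the origin.
Its derivative is Dini continuous, $D\Phi(0)$ is the identity, and $\det D\Phi=1$.

A weak solution of \eqref{conormal} satisfies, for all $\varphi\in W^{1,2}(\Omega)$,
\begin{equation}\label{weak}
\int_\Omega(\mathbf A\nabla u+\vec au-\vec g)\cdot\nabla\varphi
=\int_\Omega(\vec b\cdot\nabla u+cu-f)\varphi+\int_{\partial\Omega}(g^0-a^0u)\varphi .
\end{equation}
A strong solution of \eqref{oblique} satisfies the equation almost everywhere and the boundary condition in the sense of traces.

\begin{definition}
Fix $N\ge1$ and a linear subspace $S\subset\bR^N$.
A function in $W^{1,2}(B^+;\bR^N)$ is \emph{admissible} if its trace on $B\cap\partial H$ takes values in $S$.
It is a \emph{test function} for $B$ if it also vanishes near $\partial B$.
For $\sigma\in L^2(B^+;\bR^{N\times n})$ we write ``$\Div\sigma=h$ in $B$'' if
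\[
\int_{B^+}\sigma\cdot D\varphi=-\int_{B^+}h\cdot\varphi
\quad\text{for every test function $\varphi$ for $B$.}
\]
Thus the symbol $\Div$ includes the natural boundary condition on $B\cap\partial H$.
\end{definition}

The leading coefficient $\cA$ of a system is a linear map of $\bR^{N\times n}$, possibly depending on $x$.
We call it \emph{elliptic} if, for some $\lambda,\Lambda>0$,
\begin{equation}\label{legendre}
\cA\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad\abs{\cA\xi}\le\Lambda\abs{\xi},\qquad\xi\in\bR^{N\times n}.
\end{equation}
These inequalities are preserved by averaging and by passing to the adjoint $\cA^*$.

\subsection{Some preliminary lemmas}

The first two lemmas are classical; see Spanne \cite{Spanne} and Nirenberg \cite{Nirenberg}, respectively.
We include their proofs.

\begin{lemma}\label{lem-dmo}
Let $E$ and $E'$ be bounded Lipschitz domains, and let $f$ and $g$ be DMO in $E$.
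\begin{enumerate}
\item[(a)] $\sum_{k\ge0}\omega_f(2^{-k}r)\to0$ as $r\to0$, and $f$ has a representative in $C(\overline E)$.
\item[(b)] The product $fg$ is DMO, and so is $1/f$ if $f$ has no zero in $\overline E$.
\item[(c)] If $\Phi:E'\to E$ is bi-Lipschitz onto its image, then $f\circ\Phi$ is DMO in $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure of $E\cap B(x,r)$ is comparable to $r^n$ for $x\in\overline E$ and $r\le1$, and for any set $D$,
\begin{equation}\label{double}
\fint_D\abs{f-(f)_D}\le\fint_D\fint_D\abs{f(y)-f(z)}\,dy\,dz\le2\fint_D\abs{f-(f)_D}.
\end{equation}
Hence $\omega_f(s)\le C\omega_f(t)$ for $s\le t\le2s\le1$, and the sum in (a) is at most $C\int_0^{2r}\omega_f(t)\,dt/t$.
The functions $x\mapsto(f)_{E\cap B(x,2^{-k})}$ are continuous, and consecutive ones differ by at most $C\omega_f(2^{-k})$.
They therefore converge uniformly, and their limit equals $f$ almost everywhere.
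This proves (a). In particular $f$ and $g$ are bounded.
Now \eqref{double} gives $\omega_{fg}\le C(\omega_f+\omega_g)$, $\omega_{1/f}\le C\omega_f$, and $\omega_{f\circ\Phi}(r)\le C\omega_f(Cr)$ for small $r$.
\end{proof}

\begin{lemma}\label{lem-energy}
Let $B=B(x,r)$, let $\cA$ be smooth and elliptic on $\overline{B^+}$, and let $v$ be an admissible solution of $\Div(\cA Dv-F)=h$ in $B$.
Then for $m\ge1$ and $0<\rho<r$,
\[
\norm{Dv}_{m;x,\rho}\le C\bigl(\norm{Dv}_{0;x,r}+\norm{DF}_{m-1;x,r}+\norm{h}_{m-1;x,r}\bigr)
\]
whenever the right side is finite.
Here $C$ depends only on $n$, $N$, $m$, $\rho$, $r$, $\lambda$, and the $C^m$ norm of $\cA$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B)$ equal $1$ on $B(x,\rho)$, and let $\delta^t$ be the difference quotient with a small step $t$ in a direction $e_k$, $k<n$.
Then $\delta^{-t}(\zeta^2\delta^tv)$ is a test function.
Using it, we obtain from \eqref{legendre} and Young's inequality that
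\[
\norm{\zeta\,\delta^tDv}_2\le C\bigl(\norm{Dv}_{0;x,r}+\norm{DF}_{0;x,r}+\norm{h}_{0;x,r}\bigr).
\]
This bounds $DD_kv$ for $k<n$.
The $N\times N$ matrix that multiplies $D_{nn}v$ in the system is positive definite.
So the system expresses $D_{nn}v$ in terms of the derivatives already bounded and of $Dv$, $DF$, and $h$.
This proves the case $m=1$.

Suppose that the lemma holds for $m$.
In smaller balls, $D_kv$ is admissible for $k<n$, and testing the system with $D_k\varphi$ gives
\[
\Div(\cA DD_kv-F_k)=0,\qquad F_k=D_kF-(D_k\cA)Dv+h\otimes e_k .
\]
The case $m$, applied first to $v$ and then to $D_kv$, bounds $DD_kv$ in $W^{m,2}$ by the right side for $m+1$.
The system then bounds $D_{nn}v$ in $W^{m,2}$ as before.
\end{proof}

Let $\cG\subset L^2(H;\bR^{N\times n})$ consist of the square integrable gradients $Dw$ of functions $w$ that are admissible in every ball.
This subspace is closed by the Poincar\'e inequality.
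Indeed, the $S^\perp$-component of $w$ has zero trace, and the $S$-component may be normalized to have zero average on $B^+(0,1)$.
Let $\cA$ be constant and elliptic.
By the Lax--Milgram theorem, for each $F\in L^2(H;\bR^{N\times n})$ there is a unique $T_\cA F\in\cG$ such that
\[
\cA\,T_\cA F-F\perp\cG .
\]
The operator $T_\cA$ is linear, $\norm{T_\cA F}_2\le\lambda^{-1}\norm{F}_2$, and $\Div(\cA\,T_\cA F-F)=0$ in every ball.
Moreover,
\begin{equation}\label{identities}
(T_\cA)^*=T_{\cA^*},\qquad
T_{\cA_0}F=T_{\cA_1}\bigl(F+(\cA_1-\cA_0)T_{\cA_0}F\bigr).
\end{equation}
The first identity holds because $\int T_\cA F\cdot\psi$ and $\int F\cdot T_{\cA^*}\psi$ both equal $\int\cA\,T_\cA F\cdot T_{\cA^*}\psi$.
The second holds because $T_{\cA_0}F$ has the property that defines the right side.

\begin{lemma}\label{lem-far}
Let $\cA$ be constant and elliptic.
If $F\in L^1(H)\cap L^2(H)$ vanishes in $B^+(y,4)$, then
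\[
\norm{T_\cA F}_{n+1;y,1}\le C(n,N,\lambda,\Lambda)\norm{F}_1 .
\]
\end{lemma}

\begin{proof}
Put $\psi=1_{B^+(y,2)}T_\cA F$.
If $z\in H\setminus B(y,4)$, then $\psi$ vanishes in $B^+(z,2)$.
So Lemma~\ref{lem-energy} and \eqref{sobolev} give $\abs{T_{\cA^*}\psi(z)}\le C\norm{T_{\cA^*}\psi}_2\le C\norm{\psi}_2$.
Therefore
\[
\norm{\psi}_2^2=\int_HT_\cA F\cdot\psi=\int_HF\cdot T_{\cA^*}\psi\le C\norm{F}_1\norm{\psi}_2 .
\]
Thus $\norm{T_\cA F}_{0;y,2}\le C\norm{F}_1$, and Lemma~\ref{lem-energy} in $B(y,2)$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-conormal}}\label{sec-conormal}

Both theorems come from the following local statement, in which $\ma$, $\mb$, $\mc$ are linear maps between the appropriate spaces.

\begin{proposition}\label{prop-system}
Let $U$ be an admissible solution of
\begin{equation}\label{system}
\Div(\cA DU+\ma U-G)=\mf-\mb DU-\mc U\quad\text{in }B(x_0,R_0).
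\end{equation}
Suppose that $\cA$, $\ma$, $G$ are DMO in $B^+(x_0,R_0)$, that $\cA(x_0)$ is elliptic, and that $\mb,\mc,\mf\in L^q(B^+(x_0,R_0))$ with $q>n$.
Then $U\in C^1(\overline{B^+(x_0,\rho)})$ for some $\rho>0$.
\end{proposition}

To deduce Theorem~\ref{thm-conormal}, take $N=1$ and $S=\bR$.
At an interior point of $\Omega$ the proposition applies directly, once a small ball around the point is translated into $H$.
At a boundary point, use the chart \eqref{chart} and put $U=u\circ\Phi$, $\Psi=(D\Phi)^{-1}$, and
\[
(\tilde a^0,\tilde g^0)(y)=\sqrt{1+\abs{D\gamma(y')}^2}\;(a^0,g^0)(y',\gamma(y')).
\]
The functions $\tilde a^0$ and $\tilde g^0$ are Dini continuous and independent of $y^n$.
So the boundary term in \eqref{weak} becomes
\[
\int_{\partial H}(\tilde g^0-\tilde a^0U)\varphi
=\int_H(\tilde a^0U-\tilde g^0)D_n\varphi+\int_H\tilde a^0(D_nU)\varphi .
\]
Hence $U$ solves \eqref{system} near the origin with
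\[
\cA=\Psi\mathbf A\Psi^{\mathsf T},\quad
\ma=\Psi\vec a-\tilde a^0e_n,\quad
G=\Psi\vec g-\tilde g^0e_n,\quad
\mb=\Psi\vec b+\tilde a^0e_n,\quad
\mc=c,\quad\mf=f,
\]
where the original data are evaluated at $\Phi(y)$.
By Lemma~\ref{lem-dmo}, the proposition applies.
Thus $u$ is $C^1$ near every point of $\overline\Omega$, which is the assertion of Theorem~\ref{thm-conormal}.

It remains to prove Proposition~\ref{prop-system}.
The main point is the following a priori estimate.
For a function $\omega\ge0$ we write
\[
I_\omega(r)=\sum_{k\ge0}\omega(2^{-k}r).
\]

\begin{lemma}\label{lem-key}
Let $B=B(x,r)$.
Let $\cA$ and $G$ be continuous on $\overline{B^+}$, with $\cA$ elliptic, and let $U\in C^1(\overline{B^+})$ be an admissible solution of $\Div(\cA DU-G)=0$ in $B$.
Suppose that $\abs{DU}\le1$, that $\osc_{B^+}G\le1$, and that
\[
\fint_{B^+(z,s)}\bigl(\abs{\cA-(\cA)_{B^+(z,s)}}+\abs{G-(G)_{B^+(z,s)}}\bigr)\le\omega(s)
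\quad\text{whenever }B(z,s)\subset B.
\]
Then, with $C=C(n,N,\lambda,\Lambda)$,
\[
\abs{DU(x)-DU(y)}\le C\Bigl(\frac{\abs{x-y}}{r}+I_\omega(r)\Bigr)
\quad\text{for }y\in\overline{B^+(x,r/2)} .
\]
\end{lemma}

\begin{proof}
Given a ball $B_k\subset B$, let $\cA_k$ and $G_k$ be the averages of $\cA$ and $G$ over $B_k^+$, and put
\[
T_k=T_{\cA_k},\qquad
F_k=1_{B_k^+}\bigl((\cA_k-\cA)DU+G-G_k\bigr),\qquad
P_k=DU-T_kF_k .
\]
In $B_k^+$, the field $P_k$ is the gradient of an admissible function, and
\[
\cA_kP_k-G_k=(\cA DU-G)-(\cA_kT_kF_k-F_k).
\]
Hence $\Div(\cA_kP_k-G_k)=0$ in $B_k$.

\emph{Two consecutive balls.}
Let $B_0=B(z,s)\subset B$ and $B_1=B(y,s/2)$, where $\abs{y-z}\le s/2$.
We claim that
\begin{align}
s\abs{DP_0}&\le C&&\text{in }B^+(z,3s/4),\label{lip}\\
\abs{P_1-P_0}+s\abs{D(P_1-P_0)}&\le C\omega(s)&&\text{in }B^+(y,s/8).\label{step}
\end{align}
Put $\delta=\omega(s)$.
The construction commutes with dilations, so we may rescale to $s=8$.
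The hypotheses give
\[
\norm{F_0}_2\le C,\qquad\norm{F_0}_1\le C\delta,\qquad\abs{\cA_1-\cA_0}+\abs{G_1-G_0}\le C\delta .
\]
In particular $\norm{P_0}_{0;z,8}\le C$.
Since $G_0$ is constant, Lemma~\ref{lem-energy} gives
\begin{equation}\label{smooth}
\norm{P_0}_{n+1;z,6}\le C,
\end{equation}
and \eqref{lip} follows from \eqref{sobolev}.

By the second identity in \eqref{identities},
\begin{equation}\label{split}
P_1-P_0=T_0F_0-T_1F_1=T_1\bigl(1_{B_0\setminus B_1}F_0\bigr)+T_1K,
\end{equation}
where
\[
K=(\cA_1-\cA_0)T_0F_0+1_{B_1^+}(F_0-F_1).
\]
The variable coefficients cancel in $B_1^+$, where $F_0-F_1=(\cA_0-\cA_1)DU+G_1-G_0$.
Consequently $\norm{K}_2\le C\delta$, and
\[
K=(\cA_0-\cA_1)P_0+G_1-G_0\quad\text{in }B_1^+ .
\]
As $B(y,2)\subset B_1\cap B(z,6)$, we get $\norm{DK}_{n;y,2}\le C\delta$ from \eqref{smooth}.
Lemma~\ref{lem-energy} now gives $\norm{T_1K}_{n+1;y,1}\le C\delta$.
By Lemma~\ref{lem-far}, the other term on the right of \eqref{split} is at most $C\norm{F_0}_1\le C\delta$ in the same norm.
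With \eqref{sobolev}, this proves \eqref{step}.

\emph{Summation.}
Let $y\in\overline{B^+(x,r/2)}$ and $r_k=2^{-k}r$.
Take $B_0=B$, and $B_k=B(y,r_k)$ for $k\ge1$.
We check that $P_k(y)\to DU(y)$.
For $0<\theta<1/2$, compare $P_k(y)$ and $DU(y)$ with the averages of $P_k$ and $DU$ over $B^+(y,\theta r_k)$.
By \eqref{lip} for the ball $B_k$, and since $\norm{T_kF_k}_2\le Cr_k^{n/2}\norm{F_k}_\infty$,
\[
\abs{P_k(y)-DU(y)}\le C\theta+\osc_{B_k^+}DU+C\theta^{-n/2}\norm{F_k}_\infty .
\]
The last two terms tend to zero by continuity, and $\theta$ is arbitrary, so $P_k(y)\to DU(y)$.
Adding the estimates \eqref{step} for the pairs $B_k$, $B_{k+1}$, we obtain
\begin{equation}\label{close}
\abs{DU(y)-P_0(y)}\le CI_\omega(r).
\end{equation}
This holds at $y=x$ as well, and $\abs{P_0(x)-P_0(y)}\le C\abs{x-y}/r$ by \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-system}]
We may assume that $q<\infty$.
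Since $\cA$ is continuous, we may also assume that $R_0\le1/2$ and that \eqref{legendre} holds throughout $E=B^+(x_0,R_0)$.
Put
\[
\mu=1-n/q,\qquad\omega(s)=\omega_\cA(s)+\omega_\ma(s)+\omega_G(s)+s^\mu,
\]
the mean oscillations being taken in $E$.
By Lemma~\ref{lem-dmo}, $I_\omega(r)\to0$ as $r\to0$.
Let $0<\varepsilon<R\le R_0/3$, where $R$ will be chosen small.
The constants $C$ below do not depend on $\varepsilon$ or $R$.

\medskip
\emph{Step 1. Smooth approximations.}
Fix a nonnegative $\eta\in C_c^\infty(B^+(0,1))$ with integral $1$.
On $B^+(x_0,2R)$ put $\cA_\varepsilon(x)=\int\cA(x+\varepsilon z)\eta(z)\,dz$, and mollify the other five data in the same way.
Then $\cA_\varepsilon$ satisfies \eqref{legendre}.
As $\varepsilon\to0$, the functions $\cA_\varepsilon$, $\ma_\varepsilon$, $G_\varepsilon$ converge uniformly, and $\mb_\varepsilon$, $\mc_\varepsilon$, $\mf_\varepsilon$ converge in $L^q$.
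If $B(y,s)\subset B(x_0,R)$ and $\eta(z)\ne0$, then $B^+(y,s)+\varepsilon z\subset E\cap B(y+\varepsilon z,s)$.
So, by \eqref{double}, the mean oscillations of $\cA_\varepsilon$, $\ma_\varepsilon$, $G_\varepsilon$ over $B^+(y,s)$ are at most $C\omega(s)$.

Let $\mathcal V$ be the $W^{1,2}$ closure of the test functions for $B(x_0,2R)$, and put
\[
\cB(V,\varphi)=\int(\cA DV+\ma V)\cdot D\varphi-(\mb DV+\mc V)\cdot\varphi,\qquad
\ell(\varphi)=\int G\cdot D\varphi-\mf\cdot\varphi,
\]
with integrals over $B^+(x_0,2R)$.
Define $\cB_\varepsilon$ and $\ell_\varepsilon$ likewise from the mollified data.
For $\varphi\in\mathcal V$, the Poincar\'e and Sobolev inequalities give
\[
\norm{\varphi}_2\le CR\norm{D\varphi}_2,\qquad
\norm{\varphi}_{2q/(q-2)}\le CR^\mu\norm{D\varphi}_2 .
\]
By H\"older's inequality, $\cB_\varepsilon$ is bounded on $\mathcal V$, and $\cB_\varepsilon(\varphi,\varphi)\ge(\lambda-CR^\mu)\norm{D\varphi}_2^2$.
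We require that $CR^\mu\le\lambda/2$.
The Lax--Milgram theorem gives $U_\varepsilon\in U+\mathcal V$ with $\cB_\varepsilon(U_\varepsilon,\cdot)=\ell_\varepsilon$ on $\mathcal V$.
Since $\cB(U,\cdot)=\ell$ on $\mathcal V$,
\[
\abs{\cB_\varepsilon(U_\varepsilon-U,\varphi)}
=\abs{(\ell_\varepsilon-\ell)(\varphi)-(\cB_\varepsilon-\cB)(U,\varphi)}\le o(1)\norm{D\varphi}_2 .
\]
Taking $\varphi=U_\varepsilon-U$, we see that $U_\varepsilon\to U$ in $W^{1,2}(B^+(x_0,2R))$.

The function $U_\varepsilon$ is an admissible solution of
\[
\Div(\cA_\varepsilon DU_\varepsilon+\ma_\varepsilon U_\varepsilon-G_\varepsilon)=h_\varepsilon
:=\mf_\varepsilon-\mb_\varepsilon DU_\varepsilon-\mc_\varepsilon U_\varepsilon
\quad\text{in }B(x_0,2R).
\]
By Lemma~\ref{lem-energy}, applied successively with $m=1,2,\dots$, it is smooth on $\overline{B^+(x_0,R)}$.

\medskip
\emph{Step 2. The lower order terms.}
Write $J=(U_\varepsilon,DU_\varepsilon)$.
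Let $B=B(x,r)\subset B(x_0,R)$ and $M=1+\sup_{B^+}\abs{J}$.
We claim that
\begin{equation}\label{modulus}
\abs{J(x)-J(y)}\le CM\Bigl(\frac{\abs{x-y}}{r}+I_\omega(r)\Bigr)\quad\text{for }y\in B^+(x,r/2).
\end{equation}
For the component $U_\varepsilon$ this is the mean value theorem.
For the gradient, let $h$ be the even extension of $1_{B^+}h_\varepsilon$ across $\partial H$, so that $\norm{h}_{L^q(\bR^n)}\le CM$.
Put $Z=D(\Gamma*h)$, where $\Gamma$ is the fundamental solution of $\Delta$.
Testing the equation $\Delta(\Gamma*h)=h$ with the even extension of a test function shows that $\Div Z=h$ in $B$.
Let $q'=q/(q-1)$.
By H\"older's inequality and scaling,
\[
\abs{Z(y)-Z(z)}\le CM\norm{D\Gamma(y-\cdot)-D\Gamma(z-\cdot)}_{L^{q'}(\bR^n)}\le CM\abs{y-z}^\mu .
\]
The norm here is finite because $(n-1)q'<n<nq'$.

Thus $\Div(\cA_\varepsilon DU_\varepsilon-\tilde G)=0$ in $B$, where $\tilde G=G_\varepsilon-\ma_\varepsilon U_\varepsilon+Z$.
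We have $\osc_{B^+}\tilde G\le CM$.
Since $\abs{U_\varepsilon}$ and $\abs{DU_\varepsilon}$ are at most $M$, the mean oscillation of $\tilde G$ over $B^+(z,s)$ is at most $CM\omega(s)$ whenever $B(z,s)\subset B$.
Lemma~\ref{lem-key}, applied to $U_\varepsilon/(CM)$ and $\tilde G/(CM)$ with $C\omega$ in place of $\omega$, gives \eqref{modulus}.

\medskip
\emph{Step 3. Uniform bounds.}
For $x\in B^+(x_0,R)$ put $r_x=\frac12(R-\abs{x-x_0})$, and let
\[
Y=\sup_{x\in B^+(x_0,R)}r_x^{n/2}\abs{J(x)} .
\]
This number is finite by Step 1.
Use \eqref{modulus} with $r=r_x$.
Since $r_y\ge r_x/2$ for $y\in B^+(x,r_x)$, we have $r_x^{n/2}M\le C(1+Y)$.
Averaging over $y\in B^+(x,\theta r_x)$, where $0<\theta<1/2$, and taking the supremum in $x$, we find
\[
Y\le C\theta^{-n/2}\norm{U_\varepsilon}_{1;x_0,R}+C\Bigl(\theta+\sup_{r\le R}I_\omega(r)\Bigr)(1+Y).
\]
Fix $\theta$ and $R$ so small that the coefficient of $1+Y$ is at most $1/2$.
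Then $Y$ stays bounded as $\varepsilon\to0$, and hence so does the supremum of $\abs{J}$ over $B^+(x_0,R/2)$.
Now \eqref{modulus}, in which $r\le R/4$ can be taken as small as we like, shows that the functions $J$ are equicontinuous on $B^+(x_0,R/4)$.
By the Arzel\`a--Ascoli theorem, a sequence of the $U_\varepsilon$ with $\varepsilon\to0$ converges in $C^1(\overline{B^+(x_0,R/4)})$.
By Step 1, the limit is $U$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem-key} also gives the usual Schauder modulus, which the theorems do not require.
Take $B_j=B(x,r_j)$ for all $j$.
Bound $DP_k$ by adding \eqref{lip} and the gradient estimates in \eqref{step}, and apply \eqref{close} to the ball $B_k$.
For $y\in B^+(x,r_k/4)$ the result is
\[
\abs{DU(x)-DU(y)}\le C\abs{x-y}\Bigl(\frac1r+\sum_{j<k}\frac{\omega(r_j)}{r_j}\Bigr)+CI_\omega(r_k).
\]
If $\omega(s)=s^\alpha$ with $0<\alpha<1$, the largest such $k$ gives the H\"older exponent $\alpha$.
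\end{remark}

\section{Proof of Theorem~\ref{thm-oblique}}\label{sec-oblique}

We show that, locally, a solution of \eqref{oblique} gives a solution of a system of the form \eqref{system}.
In this section repeated indices run from $1$ to $n$.

\subsection*{Step 1}
Fix a boundary point, take it as the origin, and let $\Phi$ be the chart \eqref{chart}.
By obliqueness $\beta^n(0)\ne0$.
After multiplying the boundary condition by $-1$ if necessary, $\beta^n(0)>0$.
The linear map that fixes $\partial H$ pointwise and sends $\vec\beta(0)$ to $e_n$ preserves $H$.
We change variables by this map and conjugate $\Phi$ by it.
The problem keeps its form, with a new constant $\lambda$.
The new $\Phi$ is still a $C^{1,\Dini}$ diffeomorphism that takes $H$ to $\Omega$ near the origin, and now
\[
\vec\beta(0)=e_n,\qquad\Phi(0)=0,\qquad D\Phi(0)=\mathrm{Id}.
\]

Let $B$ be a small ball centered at the origin.
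Define two functions in $W^{1,2}(B^+;\bR^{n+1})$, with components numbered from $0$ to $n$, by
\begin{align*}
W&=(u,D_1u,\dots,D_nu)\circ\Phi,\\
U&=(u,D_1u,\dots,D_{n-1}u,\ \beta^0u+\vec\beta\cdot\nabla u-g)\circ\Phi .
\end{align*}
The boundary condition says that $U$ is admissible for $S=\{v\in\bR^{n+1}:v^n=0\}$.
Since $\beta^n\circ\Phi$ has no zero in $\overline{B^+}$, we can solve for $W$:
\begin{equation}\label{inverse}
W=QU+W_*.
\end{equation}
By Lemma~\ref{lem-dmo}, the matrix $Q$ and the vector $W_*$ are in $C^1(\overline{B^+})$ and have DMO derivatives.
It therefore suffices to prove that $U$ is $C^1$ up to $\partial H$ near the origin.

\subsection*{Step 2}
Call a function on $B^+$ \emph{negligible} if it can be written as
\[
p_1\cdot DU+p_2\cdot U+p_3,\qquad\text{where $p_1,p_2,p_3$ are DMO and $p_1(0)=0$.}
\]
Write $v\approx w$ if $v-w$ is negligible.
Negligible functions remain negligible when they are added or multiplied by DMO functions.
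By \eqref{inverse}, every component of $W$ is negligible, and so is $p\,D_jW^k$ if $p$ is DMO and $p(0)=0$.

The chain rule, with $\Psi=(D\Phi)^{-1}$, gives for $1\le j,k\le n$
\[
D_jW^0=W^lD_j\Phi^l\approx0,\qquad
(D_{jk}u)\circ\Phi=\Psi^{lj}D_lW^k\approx D_jW^k .
\]
We have $U^k=W^k$ for $k<n$.
For the last component, the product rule and $\vec\beta(0)=e_n$ give
\[
D_jU^n\approx(\beta^0\circ\Phi)D_jW^0+(\beta^l\circ\Phi)D_jW^l\approx D_jW^n .
\]
Thus $D_jU^k\approx(D_{jk}u)\circ\Phi$ for $1\le j,k\le n$.
The equation $\mathcal Lu=f$ now shows that
\[
a^{ij}(0)D_iU^j\approx(a^{ij}\circ\Phi)D_iU^j\approx(a^{ij}D_{ij}u)\circ\Phi=(f-b^iD_iu-cu)\circ\Phi\approx0 .
\]
Since the Hessian of $u$ is symmetric, we have obtained, for $1\le j,k\le n$,
\begin{equation}\label{divcurl}
D_jU^0\approx0,\qquad D_jU^k\approx D_kU^j,\qquad a^{ij}(0)D_iU^j\approx0 .
\end{equation}

\subsection*{Step 3}
Define a constant matrix by
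\[
\tilde a^{nj}=0\quad\text{and}\quad\tilde a^{jn}=a^{jn}(0)+a^{nj}(0)\quad\text{for }j<n,\qquad
\tilde a^{ij}=a^{ij}(0)\quad\text{otherwise}.
\]
(A rearrangement of this kind is used for another purpose in \cite[Lemma~2.13]{DLK}.)
It differs from $\mathbf A(0)$ by an antisymmetric matrix.
Put $X^i=\tilde a^{ij}U^j$.
Then $X^n=a^{nn}(0)U^n$ vanishes on $B\cap\partial H$.
Define $\sigma=(\sigma^k_i)$ by
\[
\sigma^0_i=0,\qquad\sigma^k_i=D_kX^i-\delta_{ik}\dv X\qquad(1\le i,k\le n).
\]

We claim that $\Div\sigma=0$ in $B$.
For a smooth test function $\varphi$,
\[
\int_{B^+}\sigma\cdot D\varphi
=\int_{B^+}D_k\bigl(X^iD_i\varphi^k-X^kD_i\varphi^i\bigr)
=-\int_{B\cap\partial H}\bigl(X^iD_i\varphi^n-X^nD_i\varphi^i\bigr)=0,
\]
because on $\partial H$ we have $X^n=0$, and $D_i\varphi^n=0$ for $i<n$.
Every test function is a $W^{1,2}$ limit of smooth ones: extend $\varphi^n$ oddly and the other components evenly, and mollify with a radial kernel.
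This proves the claim.

On the other hand, \eqref{divcurl} gives $\dv X\approx0$ and $D_kX^i\approx\tilde a^{ij}D_jU^k$, as well as $\tilde a^{ij}D_jU^0\approx0$.
Hence
\[
\sigma^k_i\approx\tilde a^{ij}D_jU^k\qquad(0\le k\le n,\ 1\le i\le n).
\]
By the definition of $\approx$, this means that $\sigma=\cA DU+\ma U-G$, where $\cA$, $\ma$, $G$ are DMO and
\[
\cA(0)\xi\cdot\xi=\sum_{k=0}^n\tilde a^{ij}\xi^k_j\xi^k_i\ge\lambda\abs{\xi}^2 .
\]
By Proposition~\ref{prop-system}, with $\mb$, $\mc$, $\mf$ equal to zero, $U$ is $C^1$ up to $\partial H$ near the origin.
By \eqref{inverse}, so is $W$.
Thus $u$ is $C^2$ up to the boundary near the chosen point.

At an interior point of $\Omega$, let $\Phi$ be a translation that takes a small ball $B\subset H$ to a ball around that point, and take $U=W$.
Steps 2 and 3 apply with the center of $B$ in place of the origin, and there is no boundary integral.
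Therefore $u\in C^2(\overline\Omega)$.\qed

\end{document}
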